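\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short elliptic proof of Naber's classification of shrinking four solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Naber's theorem that $\RR^{4}$ and the finite quotients of $S^{2}\times\RR^{2}$ and $S^{3}\times\RR$ are the only noncompact shrinking four solitons $(M,g,X)$ with bounded nonnegative curvature operator. The new point is that if $u$ is any positive solution of the linear equation $\triangle u+\Div(uX)=0$, then $-\log u$ is a soliton function. The proof uses no Ricci flow, reduced length or entropy minimizer, and it needs only nonnegative sectional curvature.
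\end{abstract}

\section{Introduction}

Shrinking solitons model the finite time singularities of the Ricci flow. Naber \cite{N} classified the noncompact ones of dimension four with bounded nonnegative curvature operator, without assuming that they are gradient. His proof has two long parts: one produces a gradient structure, and the other rules out a noncompact gradient soliton with $Rc>0$. The second part was greatly shortened by Munteanu and Wang \cite{MW}, and recently again by Shi and Xu \cite{SX}. The first part rests on estimates for Perelman's reduced length and on limits of Ricci flows, and it is now by far the heaviest step of the proof. The purpose of this paper is to replace it by one linear elliptic equation and an integration by parts. We first fix our conventions.

\begin{definition}
A shrinking soliton $(M,g,X)$ is a complete connected Riemannian $n$-manifold with a smooth vector field $X$ such that, after scaling,
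\[
Rc+\tfrac12\mathcal{L}_{X}g=\tfrac12 g .
\]
We do not require $X$ to be complete. If $Rc+\nabla^{2}f=\frac12 g$ we call $f$ a soliton function and $(M,g,f)$ a gradient shrinking soliton.
\end{definition}

\begin{mtheorem}
A noncompact shrinking soliton $(M^{4},g,X)$ with $\sec\geq 0$ is isometric either to $\RR^{4}$ or to a finite quotient of one of the round cylinders $S^{2}\times\RR^{2}$, $S^{3}\times\RR$.
\end{mtheorem}

A nonnegative curvature operator has $\sec\geq0$, so this contains the Main Theorem of \cite{N}. It will follow from two results which hold in every dimension.

\begin{thm}\label{gradient}
Let $(M,g,X)$ be a noncompact shrinking soliton with Ricci curvature bounded below. Then the equation
\begin{equation}\label{stat}
\triangle u+\Div(uX)=0
\end{equation}
has a positive solution, and for every positive solution $f=-\log u$ is a soliton function.
\end{thm}

\begin{remark}
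The existence of a soliton function is due to Perelman \cite{P} in the compact case and to Naber \cite{N} for bounded curvature. Cheng and Zhang \cite{CZ} extended it, again using reduced length, to Ricci curvature bounded below and complete $X$. The elliptic proofs in \cite{ELM} and \cite{RV} start from a minimizer of Perelman's entropy. The first is for compact $M$. The second assumes bounded Ricci curvature, an injectivity radius bound and a strict entropy gap at infinity, and this gap is not among Naber's hypotheses.
\end{remark}

\begin{remark}
Equation (\ref{stat}) is the conjugate heat equation for a self-similar solution, and Lemma \ref{identity} below is the corresponding form of Perelman's identity \cite[Proposition 9.1]{P}. Solving an equation of this kind in order to find a Killing field is a known device on compact manifolds. It appears as the Gauduchon gauge for Einstein--Weyl structures \cite{T}, and in the work of Dunajski and Lucietti on extremal horizons \cite{DL}. What we add is that it works on a noncompact shrinking soliton, with no condition on $u$ at infinity and no estimate on $|X|$.
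\end{remark}

\begin{thm}\label{structure}
Let $(M,g,X)$ be a noncompact shrinking soliton with $\sec\geq0$. Then $\pi_{1}(M)$ is finite and the universal cover is isometric to $\RR^{k}\times N$ with $k\geq1$, where $N$ is a point or a compact gradient shrinking soliton with $Rc>0$.
\end{thm}

\begin{remark}
For gradient solitons this product decomposition is \cite[Corollary 3]{MW}, and we prove the compactness of $N$ by the Busemann function argument of Shi and Xu \cite{SX}. The finiteness of $\pi_{1}$ is also known \cite{W}.
\end{remark}

In Section 2 we solve (\ref{stat}) and show that positive solutions are automatically integrable. Section 3 proves Theorem \ref{gradient}. These two sections contain the simplification, and they use only linear elliptic theory on bounded domains and comparison geometry. They also make the usual quadratic growth estimate for $f$ unnecessary. Section 4 proves Theorem \ref{structure} and Section 5 identifies the compact factor. The arguments of those last two sections are known, and we include them so that the whole proof can be checked here.

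Throughout we fix $p\in M$ and write $r=d(p,\cdot)$ and $a_{+}=\max(a,0)$. Our only cutoff function is
\[
\chi=\chi_{s}=(1-r/s)_{+},\qquad s\geq1 .
\]
Constants $C$ may change from line to line, but never depend on $s$.

\section{Positive Solutions of the Linear Equation}

Let $L\phi=\triangle\phi-\ip{X}{\nabla\phi}$. Its formal adjoint is $L^{*}u=\Div(\nabla u+uX)$, so (\ref{stat}) reads $L^{*}u=0$. No curvature assumption is made in this section.

\begin{lem}\label{exist}
If $M$ is noncompact then (\ref{stat}) has a smooth positive solution.
\end{lem}

\begin{proof}
Exhaust $M$ by connected smooth bounded domains $\Omega_{j}\ni p$. As $L$ has no zeroth order term, its Dirichlet problem on $\Omega_{j}$ is uniquely solvable. By the Fredholm alternative so is that of $L^{*}$. Let $L^{*}u_{j}=0$ in $\Omega_{j}$ with $u_{j}=1$ on $\partial\Omega_{j}$.

Given $0\leq\psi\in C^{\infty}_{c}(\Omega_{j})$, solve $L\phi=-\psi$ with $\phi=0$ on $\partial\Omega_{j}$. Then $\phi\geq0$ by the maximum principle, and Green's formula gives
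\[
\int_{\Omega_{j}}u_{j}\psi=-\int_{\partial\Omega_{j}}\partial_{\nu}\phi\geq0,
\]
where $\nu$ is the outward normal. Hence $u_{j}\geq0$. By the Harnack inequality \cite[Corollary 8.21]{GT} we have $u_{j}>0$, and the functions $u_{j}/u_{j}(p)$ are locally uniformly bounded above and away from zero. By interior estimates a subsequence converges smoothly to a positive solution on $M$.
\end{proof}

The next lemma combines the weighted Laplacian comparison (see \cite{WW}) with the Lyapunov function argument used for invariant measures of diffusions \cite{Kh}.

\begin{lem}\label{moment}
On a shrinking soliton, every positive solution of (\ref{stat}) satisfies $\int_{M}e^{r}u\,dv_{g}<\infty$.
\end{lem}

\begin{proof}
Along a unit speed geodesic from $p$, before its cut point, the Bochner formula and the soliton equation give
\begin{equation}\label{radial}
(\triangle r)'\leq-Rc(\nabla r,\nabla r),\qquad \ip{X}{\nabla r}'=\tfrac12-Rc(\nabla r,\nabla r).
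\end{equation}
Thus $(Lr)'\leq-\frac12$. Fix $\delta>0$ smaller than the injectivity radius at $p$. Then $Lr\leq C-r/2$ on $\{r\geq\delta\}$, away from the cut locus. When we integrate by parts in polar coordinates the boundary term at the cut locus has the favorable sign, so
\[
\int\Big(\frac r2-C\Big)\phi\,dv_{g}\leq\int\ip{\nabla\phi+\phi X}{\nabla r}\,dv_{g}
\]
for every Lipschitz $\phi\geq0$ with compact support in $\{r\geq\delta\}$.

Take $\phi=\zeta(r)u$, where $\zeta(r)=(e^{r}-e^{\delta})_{+}\,\chi$. The right side becomes
\[
\int\ip{\nabla u+uX}{\zeta(r)\nabla r}\,dv_{g}+\int\zeta'(r)u\,dv_{g}.
\]
The first integral vanishes by (\ref{stat}), because $\zeta(r)\nabla r$ is the gradient of the compactly supported function $-\int_{r}^{\infty}\zeta$. Since $\zeta'\leq e^{r}\chi$, we obtain
\[
\int_{\{r>\delta\}}\Big[\Big(\frac r2-C\Big)(e^{r}-e^{\delta})-e^{r}\Big]\chi u\,dv_{g}\leq0 .
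\]
The bracket is at least $e^{r}$ outside a fixed compact set. Letting $s\to\infty$ proves the lemma.
\end{proof}

\section{The Gradient Structure}

In this section we prove Theorem \ref{gradient}. Let $u=e^{-f}$ be a positive solution of (\ref{stat}). Write $d\mu=e^{-f}dv_{g}$ and $\Div_{f}T=e^{f}\Div(e^{-f}T)$, and let $\triangle_{f}=\Div_{f}\nabla=\triangle-\nabla_{\nabla f}$. Put
\[
Y=X-\nabla f,\qquad h=Rc+\nabla^{2}f-\tfrac12 g .
\]
Equation (\ref{stat}) and the soliton equation say that
\begin{equation}\label{gauge}
\Div_{f}Y=0,\qquad h=-\tfrac12\mathcal{L}_{Y}g .
\end{equation}
We have to show that $h=0$. For this we use Perelman's entropy density
\begin{equation}\label{W}
W=2\triangle f-|\nabla f|^{2}+R+f-n=2\,\mathrm{tr}\,h-|\nabla f|^{2}-R+f .
\end{equation}

\begin{lem}\label{identity}
$\triangle_{f}W+\ip{Y}{\nabla W}=2|h|^{2}$.
\end{lem}

\begin{proof}
From $\Div\, Rc=\frac12\nabla R$ and $\Div\nabla^{2}f=\nabla\triangle f+Rc(\nabla f)$ we get
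\[
\Div_{f}h=\tfrac12\nabla R+\nabla\triangle f-\tfrac12\nabla|\nabla f|^{2}+\tfrac12\nabla f=\tfrac12\nabla W .
\]
Let $S_{ij}=\nabla_{j}Y_{i}$. Commuting derivatives and using (\ref{gauge}),
\begin{align*}
(\Div_{f}S)_{j}&=\nabla_{i}\nabla_{j}Y_{i}-\nabla_{i}f\,\nabla_{j}Y_{i}\\
&=\nabla_{j}(\Div_{f}Y)+(R_{ij}+\nabla_{i}\nabla_{j}f)Y_{i}=h_{ij}Y_{i}+\tfrac12Y_{j}.
\end{align*}
Now apply $\Div_{f}$ once more. The symmetric part of $S$ is $-h$. Its skew part does not contribute, since $\Div\,\Div$ vanishes on two-forms. Therefore
\[
-\tfrac12\triangle_{f}W=\ip{\Div_{f}h}{Y}+\ip{h}{\nabla Y}=\tfrac12\ip{\nabla W}{Y}-|h|^{2}.\qedhere
\]
\end{proof}

On a compact manifold we would integrate this identity against $d\mu$ and be done. In the noncompact case we integrate only over $\{W>c\}$. On that set (\ref{W}) bounds both $W$ and $|\nabla f|^{2}$ in terms of $|h|$ and $f$, so the cutoff errors can be absorbed.

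\begin{proof}[Proof of Theorem \ref{gradient}]
Existence is Lemma \ref{exist}. Let $u=e^{-f}$ be any positive solution and set $G=1+r^{2}+f_{+}$. Then
\begin{equation}\label{G}
\int_{M}G^{3}\,d\mu<\infty .
\end{equation}
Indeed, on $\{f\leq r^{2}\}$ this follows from Lemma \ref{moment}. On $\{f>r^{2}\}$ we have $G^{3}e^{-f}\leq Ce^{-f/2}\leq Ce^{-r^{2}/2}$, and by Bishop's theorem volume grows at most exponentially.

Fix $c\in\RR$, and let $w=(W-c)_{+}$ and $D=|h|+G$. The lower Ricci bound gives $R\geq-C$, and by (\ref{radial}) it also gives $\ip{X}{\nabla r}\leq C(1+r)$. So by (\ref{W}), almost everywhere on $\{w>0\}$,
\begin{equation}\label{bounds}
w+|\nabla f|^{2}\leq CD,\qquad \ip{Y}{\nabla r}\leq C(1+r)+|\nabla f|\leq CD^{1/2}.
\end{equation}

Let $E_{s}=\int\chi^{12}w|h|^{2}d\mu$, which is finite because $\chi$ has compact support. Multiply Lemma \ref{identity} by $\chi^{12}w$ and integrate by parts, using $\Div_{f}Y=0$ and $w\nabla W=\frac12\nabla w^{2}$. This gives
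\begin{align*}
2E_{s}&=\int\Big(-\chi^{12}|\nabla w|^{2}-12\chi^{11}w\ip{\nabla\chi}{\nabla w}-6\chi^{11}w^{2}\ip{Y}{\nabla\chi}\Big)d\mu\\
&\leq\int\Big(\frac{36}{s^{2}}\chi^{10}w^{2}+\frac6s\chi^{11}w^{2}\ip{Y}{\nabla r}\Big)d\mu
\;\leq\;\frac Cs\int\chi^{10}w^{2}D^{1/2}d\mu .
\end{align*}
Since $w\leq CD$, the last integrand satisfies
\[
\chi^{10}w^{2}D^{1/2}\leq C(\chi^{12}wD^{2})^{5/6}\leq C(1+\chi^{12}wD^{2})\leq C(\chi^{12}w|h|^{2}+G^{3}).
\]
For the final inequality, note that $wD^{2}\leq4w|h|^{2}$ where $|h|\geq G$, while $wD^{2}\leq CG^{3}$ elsewhere. Together with (\ref{G}) this shows
\[
E_{s}\leq\frac Cs(E_{s}+1).
\]
Hence $E_{s}\to0$ as $s\to\infty$. But $E_{s}$ is nonnegative and nondecreasing in $s$, so $h=0$ on $\{W>c\}$. As $c$ was arbitrary, $h=0$ on $M$.
\end{proof}

\section{Solitons with Nonnegative Sectional Curvature}

We now prove Theorem \ref{structure}. On any gradient shrinking soliton the Bianchi identities give the standard formulas (see \cite{ELM} or \cite{PW})
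\begin{gather}
R+|\nabla f|^{2}-f=\mathrm{const},\qquad\nabla R=2Rc(\nabla f),\label{first}\\
\triangle_{f}R_{ij}=R_{ij}-2R_{ikjl}R_{kl}.\label{second}
\end{gather}
We start with the elliptic form of Hamilton's splitting argument \cite{H2}; compare \cite{PW}.

\begin{lem}\label{split}
A simply connected gradient shrinking soliton with $\sec\geq0$ is isometric to $\RR^{k}\times N$ for some $k\geq0$, where $N$ is a point or a gradient shrinking soliton with $Rc>0$.
\end{lem}

\begin{proof}
Diagonalizing $Rc$ shows that the tensor $R_{ikjl}R_{kl}$ is nonnegative, so $\triangle_{f}Rc\leq Rc$. Let $\sigma_{m}\geq0$ be the sum of the $m$ smallest eigenvalues of $Rc$. Extend the corresponding orthonormal eigenvectors $e_{i}$ at a point by radial parallel transport. Then $\sum_{i\leq m}Rc(e_{i},e_{i})$ touches $\sigma_{m}$ from above at that point, so $\triangle_{f}\sigma_{m}\leq\sigma_{m}$ in the barrier sense. By the strong maximum principle \cite{Ca}, $\sigma_{m}$ vanishes everywhere or nowhere. Thus $\ker Rc$ has constant rank $k$.

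For a local section $V$ of $\ker Rc$, differentiating $Rc(V,\cdot)=0$ twice gives
\[
2\sum_{i}Rc(\nabla_{i}V,\nabla_{i}V)=(\triangle_{f}Rc)(V,V)\leq0 .
\]
So $\ker Rc$ is parallel, and de Rham's theorem splits off a factor tangent to it. This factor is simply connected with $Rc=0$ and $\sec\geq0$, hence it is $\RR^{k}$. The other factor $N$ is totally geodesic, so $f$ restricts to a soliton function on it.
\end{proof}

We need two classical facts about convex functions. First, on a complete manifold with $\sec\geq0$ the Busemann function $b=\lim_{t\to\infty}(t-d(\cdot,\gamma(t)))$ of a ray $\gamma$ is convex and $1$-Lipschitz \cite{CG}. Second, near any compact set a convex function is a uniform limit of smooth functions $b_{j}$ with $\nabla^{2}b_{j}\geq-\epsilon_{j}g$ and $\epsilon_{j}\to0$ \cite{GW}.

\begin{proof}[Proof of Theorem \ref{structure}]
Take a positive solution $u=e^{-f}$ of (\ref{stat}) on $M$, and lift $g$, $X$ and $u$ to the universal cover $\tilde M$. Lemma \ref{moment} on $\tilde M$ gives
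\[
|\pi_{1}(M)|\int_{M}u\,dv_{g}=\int_{\tilde M}u\,dv_{g}<\infty,
\]
so $\pi_{1}(M)$ is finite. From now on we work on $\tilde M$. By Theorem \ref{gradient} $f$ is a soliton function, and by Lemma \ref{split} we have $\tilde M=\RR^{k}\times N$. It remains to show that $N$ is compact, which also forces $k\geq1$.

Suppose not, and let $b$ be the Busemann function of a ray $\gamma$ in $N$, viewed as a convex function on $\tilde M$. As in \cite{SX}, we use that $\Div_{f}Rc=0$, which follows from (\ref{first}). For smooth $\phi\geq0$ with compact support, integration by parts gives
\begin{align*}
\int Rc(\nabla b,\nabla\phi)\,d\mu&=-\lim_{j}\int b_{j}\,\Div_{f}(Rc(\nabla\phi))\,d\mu\\
&=-\lim_{j}\int\phi\ip{Rc}{\nabla^{2}b_{j}}\,d\mu\leq0 .
\end{align*}
By approximation we may take $\phi=\chi b_{+}$ on the left, which yields
\[
\int\chi\,Rc(\nabla b_{+},\nabla b_{+})\,d\mu\leq\frac1s\int b_{+}R\,d\mu .
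\]
Here $b_{+}\leq CG$, and $R\leq CG$ by (\ref{first}). So the last integral is finite by (\ref{G}), and letting $s\to\infty$ shows that $Rc(\nabla b_{+},\nabla b_{+})=0$ almost everywhere. As $\nabla b_{+}$ is tangent to $N$, where $Rc>0$, the function $b_{+}$ is constant. This contradicts $b(\gamma(t))=t$.
\end{proof}

\section{The Classification in Dimension Four}

Only the compact factor is left to identify. The following lemma is due to Hamilton \cite{H1,H3}, and the elliptic proofs we give follow \cite{CK} and \cite{ELM}. We use the Kazdan--Warner identity in the form given in \cite{BE}: every conformal vector field $Z$ on a closed surface satisfies $\int\ip{\nabla R}{Z}\,dv_{g}=0$.

\begin{lem}\label{round}
A compact gradient shrinking soliton $(N,g,f)$ of dimension two or three with $Rc>0$ has constant positive curvature.
\end{lem}

\begin{proof}
In dimension two $\nabla^{2}f=\frac12(1-R)g$, so $\nabla f$ is conformal. By (\ref{first}),
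\[
0=\int\ip{\nabla R}{\nabla f}\,dv_{g}=\int R|\nabla f|^{2}\,dv_{g}.
\]
Thus $f$ is constant and $R=1$.

In dimension three let $\epsilon$ be the largest number with $Rc\geq\epsilon Rg$ on $N$. At some point the eigenvalues $0<a\leq b\leq c$ of $Rc$ satisfy $a=\epsilon R$. In a corresponding eigenbasis the sectional curvatures satisfy $2K_{12}=a+b-c$ and $2K_{13}=a+c-b$. At that point the maximum principle, (\ref{second}) and its trace give
\begin{align*}
0\leq R\,\big(\triangle_{f}(Rc-\epsilon Rg)\big)_{11}&=2a(a^{2}+b^{2}+c^{2})-2R(bK_{12}+cK_{13})\\
&=-a^{2}(b+c-2a)-(b+c)(b-c)^{2}.
\end{align*}
Hence $a=b=c$ and $\epsilon=\frac13$. It follows that $Rc=\frac R3g$ everywhere, so $N$ has constant curvature.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{structure}, $M=(\RR^{k}\times N)/\Gamma$, where $\Gamma$ is a finite group acting freely by isometries, $k\geq1$, and $N$ is compact and simply connected. If $N$ is not a point then it has $Rc>0$, so its dimension is two or three. By Lemma \ref{round} it is then a round $S^{2}$ or $S^{3}$. If $N$ is a point then $\Gamma$ fixes the center of mass of any orbit in $\RR^{4}$. In that case $\Gamma$ is trivial and $M=\RR^{4}$.
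\end{proof}

\end{document}
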